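# Hydrogen self-diffusion and water transport in a network model of hydrous silica: Exact results and rigorous bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

First-principles simulations of hydrous silica have identified HOSi₂ triclusters and SiO dangling bonds as the intermediate states of hydrogen motion. We determine the long-range transport that this mechanism produces in a three-dimensional model that obeys the valence rules of Si, O and H. The results hold in the thermodynamic limit and at every water content. The diffusion constant of water is obtained exactly: proton transfer, Si–O bond switching and hydroxyl hopping act as three resistances in series. The self-diffusion constant of hydrogen follows a different law. We prove that it lies between one third of its uncorrelated value and that value, for all ratios of the rates. The exchange through a tricluster and a dangling bond is therefore sufficient for hydrogen diffusion, although by itself it transports no water. In two dimensions the same exchange gives a self-diffusion constant that vanishes in the dilute limit.

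## I. Introduction

The growth of bubbles in a rising magma is controlled by the diffusion of dissolved water. Experiments are usually described by assigning a fitted diffusivity to molecular water [1,2], to which a hydroxyl contribution is added at low water content [3]. These descriptions do not say how a hydroxyl group moves through a covalent network.

Pöhlmann, Benoit and Kob [4] addressed this question with Car–Parrinello simulations of 102 atoms. They found nearly all hydrogen in SiOH groups and showed that its motion involves HOSi₂ triclusters (O3H) and SiO dangling bonds. Their thermostats prevented them from extracting a diffusion constant. Later simulations have provided diffusion constants at selected state points for silica [5] and for magmatic compositions [6].

A relation between the elementary events and the transport coefficients is still needed, because counting events is not enough. In aqueous hydroxide systems, for instance, proton transfers yield only 1–7% of the diffusion expected for uncorrelated steps [7]. In a network the difficulty is that every step rewires the bonds and so favors its own reversal. This memory is familiar from ice, where it leads to Jaccard's series formula for the conductivity [8] and to correlated hopping of ions [9], and from spin ice [10]. For fracton dipoles, a related polarization memory has been argued to suppress diffusion in two dimensions but not in three [11].

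Here we derive such a relation for a model built on the mechanism of Ref. [4]. The series law that we obtain is of Jaccard's type, but it is an exact property of the many-particle dynamics. Our main result is a lower bound on the self-diffusion constant that is uniform in the concentration and in the rates. We are not aware of an earlier proof that a particle which reverses the bonds it crosses remains diffusive in three dimensions. All theorems concern the model, and no simulation is reported.

Section II defines the model. Section III treats its structure, the transport of water and the diffusion of hydrogen, and Sec. IV summarizes the results and their limits.

## II. Model Details

Space is divided into $V$ cells that form a body-centered cubic lattice in a periodic cubic box. Neighboring cells are joined by *links* $(\pm a,\pm a,\pm a)$ of length $d=\sqrt3\,a$. Each link carries one silicon atom, and each of its four labelled *valences* points into one of the two adjacent cells. An even number $N$ of labelled hydrogen atoms occupy the cells, and $c=N/V$. The composition and density of Ref. [4] correspond to $c\approx1.1$ and $d\approx6.4$ Å.

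Let $m_u$ be the number of hydrogen atoms in cell $u$, and let $n_u$ be $m_u$ plus the number of valences that point into $u$. We require every $n_u$ to be even. The cell then contains $n_u/2$ oxygen atoms, which join the $n_u$ bond ends in pairs to form Si–O–Si, Si–O–H and H–O–H units. Thus Si, O and H have exactly four, two and one bonds. The pairing inside a cell is taken to be random and is not followed.

All allowed assignments of hydrogen atoms and valences to cells have the same equilibrium probability. Ideal oxygen atoms would instead give a weight $(n_u-1)!!$ per cell, so this choice amounts to a particular repulsion between the oxygen atoms of a cell. Equilibrium averages are written $\langle\cdot\rangle$.

Consider a hydrogen atom in $u$ and a valence $s$ on a link $uv$. Two moves are possible, and both reverse $s$:

| Move | Before | After | Rate | Oxygen |
|---|---|---|---|---|
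| exchange | H in $u$, $s$ in $v$ | H in $v$, $s$ in $u$ | $\kappa$ | stays in its cell |
| hydroxyl hop | H in $u$, $s$ in $u$ | H in $v$, $s$ in $v$ | $\gamma$ | one O moves with H |

Both moves keep all $n_u$ even and satisfy detailed balance. The hop represents process 3 of Ref. [4], in which an OH group moves as a whole. The exchange represents the dominant process 1, completed by the recombination of the dangling bond.

In an exchange, two oxygen atoms trade a proton for a silicon valence. This takes two steps, a proton transfer and an Si–O bond switch. Whichever comes first, the intermediate state is **one O3H tricluster together with one dangling bond**.

Let this pair form at rate $\alpha$ by proton transfer and at rate $\beta$ by a bond switch. We treat it as short-lived. Detailed balance fixes its probabilities of decay by the two kinds of step as $\alpha/(\alpha+\beta)$ and $\beta/(\alpha+\beta)$. The exchange is completed when the decay step is of the other kind than the formation step, so

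$$\kappa=\frac{2\alpha\beta}{\alpha+\beta}.$$

Each cell is adjacent to 32 valences, of which half point into it on average. Per hydrogen atom, the frequencies of hops, proton transfers and bond switches are therefore

$$\nu_h=16\gamma,\qquad \nu_p=32\alpha,\qquad \nu_b=32\beta .$$

The last two count both formations and decays, including those that merely undo the previous step. Completed exchanges occur with frequency $16\kappa=(1/\nu_p+1/\nu_b)^{-1}$.

## III. Results and Discussion

We assume $\gamma+\kappa>0$ and use the notation

$$\delta=\frac{\gamma-\kappa}{\gamma+\kappa},\qquad D_0=8a^2(\gamma+\kappa)=\frac{d^2}{6}\left(\nu_h+\frac{\nu_p\nu_b}{\nu_p+\nu_b}\right). \tag{1}$$

Here $D_0$ is the diffusion constant that uncorrelated hops and exchanges would give.

### A. Distribution of Hydrogen Atoms and Valences

**Lemma 1.** *In equilibrium the hydrogen positions are independent and uniform. Given these positions, the valences of any set that contains at most three valences per link are independent and unbiased.*

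*Proof.* Fix the hydrogen positions and the valences of the set. Every link retains a free valence. Reversing free valences along a path changes the parity of $n_u$ only in the two end cells. The number of odd cells is even, because $\sum_u n_u=N+16V$ is even. The parity conditions can therefore be solved. They are linear equations modulo 2 for the free valences, so their number of solutions does not depend on the fixed data. ∎

The hydrogen atoms thus do not cluster, and their static structure factor equals one. A given hydrogen atom shares its cell with another with probability at most $c$. Hydroxyl is therefore the dominant species at low water content.

### B. Structure Factor and Water Diffusion

The diffusion constant of water is the one that governs the decay of concentration fluctuations. Define

$$\hat m_{\mathbf k}=\sum_u m_ue^{i\mathbf k\cdot\mathbf x_u},\qquad F(\mathbf k,t)=\frac1N\langle \hat m_{\mathbf k}(t)\,\hat m_{\mathbf k}(0)^*\rangle ,$$

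where $\mathbf k$ is compatible with the box and is not a reciprocal lattice vector.

**Theorem 1.** *For every box size, concentration and time $t\ge0$,*

$$\left|F(\mathbf k,t)-e^{-\Lambda(\mathbf k)t}\right|\le\frac{4|\delta|\,ka}{\sqrt c}, \tag{2}$$

*where*

$$\Lambda(\mathbf k)=\frac{64\gamma\kappa}{\gamma+\kappa}\,(1-\cos k_xa\,\cos k_ya\,\cos k_za).$$

*At long wavelengths $\Lambda\simeq D_wk^2$, with*

$$\boxed{\,D_w=(1-\delta^2)D_0=\frac{2d^2}{3}\left(\frac1{\nu_p}+\frac1{\nu_b}+\frac1{\nu_h}\right)^{-1}.} \tag{3}$$

*Proof.* For a valence $s$ on the link $uv$, put $\tau_s=+1$ if it points into $u$ and $\tau_s=-1$ otherwise. Let $j_s$ be the instantaneous mean hydrogen current from $u$ to $v$ through $s$, and let $\mathcal L$ be the generator of the dynamics. The table of moves gives

$$j_s=\tfrac12(\gamma+\kappa)(m_u-m_v)+\tfrac12(\gamma-\kappa)\,\tau_s(m_u+m_v),$$

$$\mathcal L\tau_s=-(\gamma-\kappa)(m_u-m_v)-(\gamma+\kappa)\,\tau_s(m_u+m_v).$$

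The nonlinear terms cancel in the combination

$$j_s+\frac\delta2\,\mathcal L\tau_s=\frac{2\gamma\kappa}{\gamma+\kappa}\,(m_u-m_v). \tag{4}$$

Define the corrected density

$$\tilde m_{\mathbf k}=\hat m_{\mathbf k}-\frac\delta2\sum_s\tau_s\left(e^{i\mathbf k\cdot\mathbf x_u}-e^{i\mathbf k\cdot\mathbf x_v}\right).$$

Equation (4), summed over the four valences of every link, gives $\mathcal L\tilde m_{\mathbf k}=-\Lambda\hat m_{\mathbf k}$.

By Lemma 1 the $\tau_s$ are pairwise uncorrelated. The four link directions $\mathbf e$ satisfy $\sum_{\mathbf e}(\mathbf k\cdot\mathbf e)^2=4k^2a^2$. Hence

$$\frac1N\langle|\tilde m_{\mathbf k}-\hat m_{\mathbf k}|^2\rangle\le\frac{4\delta^2k^2a^2}{c}\equiv\epsilon^2 .$$

Put $\tilde F(t)=\langle\tilde m_{\mathbf k}(t)\hat m_{\mathbf k}(0)^*\rangle/N$. Lemma 1 gives $\tilde F(0)=1$, and the Cauchy–Schwarz inequality gives $|\tilde F-F|\le\epsilon$. Since $d\tilde F/dt=-\Lambda F$,

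$$\tilde F(t)-e^{-\Lambda t}=\Lambda\int_0^te^{-\Lambda(t-t')}\,[\tilde F(t')-F(t')]\,dt' .$$

The right side has modulus at most $\epsilon$, which proves Eq. (2). Expanding $\Lambda$ gives $D_w=32a^2\gamma\kappa/(\gamma+\kappa)$, which is Eq. (3). ∎

The three steps are in series for a simple reason. To carry one H₂O unit across a link and restore the valence, the network needs one hop and one exchange.

Equation (4) holds separately for each valence. It therefore also applies to an amorphous graph of cells with rates $\gamma_s,\kappa_s$ that vary from valence to valence. In any stationary state with finite mean occupations, $\langle\mathcal L\tau_s\rangle=0$. This includes states driven by adding and removing water at the boundaries. Steady permeation then reduces exactly, for any concentration gradient, to a resistor network with conductances $2\gamma_s\kappa_s/(\gamma_s+\kappa_s)$.

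### C. Hydrogen Diffusion Process

Let $Z_t$ be the displacement of one tagged hydrogen atom along the $z$ axis, which we call upward.

**Theorem 2.** *For all rates, all concentrations and every $t>0$,*

$$\boxed{\,\max\left\{\tfrac13,\,1-\delta^2\right\}D_0\;\le\;\liminf_{V\to\infty}\frac{\langle Z_t^2\rangle}{2t}\;\le\;\limsup_{V\to\infty}\frac{\langle Z_t^2\rangle}{2t}\;\le\;D_0 .} \tag{5}$$

The bounds do not depend on $t$, so they also hold for the long-time self-diffusion constant $D_H$. They include the case $\gamma=0$, for which $D_w=0$.

The proof uses trial flows, as in Thomson's principle (see Ref. [12] for its version for collective diffusion). We build these flows from the unpredictable paths introduced in Refs. [13,14]. Such paths have also been used to prove long-range order in disordered spin systems [15,16].

#### 1. A variational inequality

A *flow* $g$ assigns a number to each possible jump of the system and the opposite number to the reverse jump. Define

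$$b_g=\sum_{\rm jumps}({\rm rate})\,g,\qquad (g,h)=\Big\langle\sum_{\rm jumps}({\rm rate})\,g\,h\Big\rangle ,$$

where the sums run over the jumps that leave the current configuration. Let $G_t$ be the sum of $g$ over the jumps made up to time $t$, and let $B_t^g=\int_0^tb_g\,dt'$. Define $H_t$ and $B^h_t$ in the same way for a flow $h$.

The differences $G_t-B_t^g$ and $H_t-B^h_t$ are martingales with covariance $t\,(g,h)$. Under time reversal, $G_t$ and $H_t$ are odd, whereas $B_t^g$ and $B_t^h$ are even. The mixed averages therefore vanish, a standard argument for reversible processes [17], and

$$\langle G_tH_t\rangle=t\,(g,h)-\langle B_t^gB_t^h\rangle . \tag{6}$$

In particular, $\langle G_t^2\rangle\le t\,(g,g)$.

From now on $h$ is the vertical displacement of the tagged atom in a jump, so that $H_t=Z_t$. We have $(h,h)=16(\gamma+\kappa)a^2=2D_0$, which proves the upper bound in Eq. (5).

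For the lower bounds we combine Eq. (6) with $Z_t^2\ge2G_tZ_t-G_t^2$ and obtain

$$\frac{\langle Z_t^2\rangle}{t}\ge2(g,h)-(g,g)-2t\,\|b_g\|\,\|b_h\| . \tag{7}$$

Here $\|\cdot\|$ is the equilibrium root mean square. Note that $\|b_h\|\le32a(\gamma+\kappa)$ for every $V$.

Suppose first that $\gamma,\kappa>0$. Choose $g=(1-\delta)h$ on hops and $g=(1+\delta)h$ on exchanges. Since $\gamma(1-\delta)=\kappa(1+\delta)$, every adjacent valence contributes the same amount to $b_g$, with a plus sign for the 16 upper valences and a minus sign for the 16 lower ones. Hence $b_g=0$. Moreover, $(g,h)=(g,g)=2(1-\delta^2)D_0$. This proves the lower bound $(1-\delta^2)D_0$, which is trivial if one rate vanishes.

#### 2. Flows that use only one kind of move

Fix one kind of move, and call its rate $r$. A valence is *ready* if it allows an upward move of this kind across its link, and *spent* otherwise. An upward move makes the valence spent, and a spent valence allows the reverse move.

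An *itinerary* $\Gamma$ is a sequence of $n$ upward steps $\mathbf e_i\in\{(\pm a,\pm a,a)\}$, together with labels $\sigma_i\in\{1,2,3,4\}$ that select one valence on each link. The labels are uniform and independent of each other and of the steps. The law of the steps is supplied by the following lemma, which is proved in the next subsection.

**Lemma 2.** *There is a law for the steps under which each $\mathbf e_i$ is uniform and the following holds. Translate two independent itineraries so that their $k$-th vertices coincide. Let $I_-$ and $I_+$ count their common links with indices $i\le k$ and $i\ge k+2$, respectively. Then, for all $n$ and $0\le k<n$,*

$$\mathbb E\left[(5/4)^{I_-+I_+}\,\middle|\,\mathbf e_{k+1}=\mathbf e'_{k+1}\right]\le3 . \tag{8}$$

*For $k=0$ and $k=n$, the total number $I$ of common links satisfies $\mathbb E(5/4)^I\le3$.*

Take the box so large that no itinerary wraps around it. Place the $k$-th vertex of $\Gamma$ at the tagged atom. Let $A_k(\Gamma)$ be the event that the selected valences $1,\dots,k$ are spent and the valences $k+1,\dots,n$ are ready. By Lemma 1 this event has probability $2^{-n}$. Define two functions of the configuration,

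$$\rho_k=\mathbb E_\Gamma\left[2^n\mathbf 1_{A_k}\right],\qquad \rho_k(\mathbf e,\sigma)=\mathbb E_\Gamma\left[2^n\mathbf 1_{A_k}\mathbf 1_{\{(\mathbf e_{k+1},\sigma_{k+1})=(\mathbf e,\sigma)\}}\right].$$

On an upward move of the tagged atom through the valence $(\mathbf e,\sigma)$, set

$$g=\frac{8a}{3n}\sum_{k=0}^{n-1}\rho_k(\mathbf e,\sigma), \tag{9}$$

evaluated before the move. Extend $g$ to the reverse moves by antisymmetry, and set $g=0$ on all other jumps.

The move along step $k+1$ of $\Gamma$ maps $A_k(\Gamma)$ bijectively onto $A_{k+1}(\Gamma)$. In $b_g$, the upward moves therefore contribute terms $\rho_k$ and the downward moves contribute terms $-\rho_{k+1}$. The sum telescopes:

$$b_g=\frac{8ar}{3n}(\rho_0-\rho_n). \tag{10}$$

Upward and downward moves contribute equally to $(g,h)$, and $\langle\rho_k\rangle=1$. Hence

$$(g,h)=\tfrac{16}{3}\,ra^2 . \tag{11}$$

To bound $(g,g)$, consider two itineraries placed at the same $k$. They can share a link only at the same index, because the index fixes the height. They therefore impose the same condition on any shared valence. Together they involve at most two valences per link, so Lemma 1 gives

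$$\left\langle 2^{2n}\,\mathbf 1_{A_k(\Gamma)}\mathbf 1_{A_k(\Gamma')}\right\rangle=2^J,$$

where $J$ is the number of shared valences.

Averaging over the labels gives a factor $\frac34+\frac14\cdot2=\frac54$ for each common link. In $\sum_{\mathbf e,\sigma}\langle\rho_k(\mathbf e,\sigma)^2\rangle$, step $k+1$ must be shared together with its label, which gives a factor $\frac14\cdot\frac14\cdot2=\frac18$. Lemma 2 now yields

$$\sum_{\mathbf e,\sigma}\langle\rho_k(\mathbf e,\sigma)^2\rangle\le\frac38,\qquad \|\rho_0\|^2\le3,\qquad\|\rho_n\|^2\le3 .$$

By convexity of the square,

$$(g,g)\le2r\left(\frac{8a}{3}\right)^2\frac38=\frac{16}{3}\,ra^2 . \tag{12}$$

Equation (10) shows that $\|b_g\|=O(1/n)$, uniformly in $V$ and $N$.

Finally we add the flows for $r=\gamma$ and $r=\kappa$, which live on different jumps. Equations (7), (11) and (12) give

$$\frac{\langle Z_t^2\rangle}{t}\ge\frac{16}{3}(\gamma+\kappa)a^2-O(t/n)=\frac23D_0-O(t/n).$$

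Letting first $V\to\infty$ and then $n\to\infty$ proves Theorem 2, given Lemma 2.

#### 3. Construction of the itineraries

Independent steps would not suffice, since two such itineraries meet infinitely often. We add weak random drifts on all scales, following the idea of Ref. [14].

Give the index $i\ge1$ the level $j\ge1$ if $i$ is an odd multiple of $2^{j-1}$. Divide the indices of level $j$ into consecutive blocks of $\ell_j=512\cdot4^j$ indices. For each block, draw an independent bias $p$ uniformly from $[\frac38,\frac58]$. Given the biases, the $x$ components of the steps are independent and equal $+a$ with the probability $p$ of their block. The $y$ components are an independent copy of this construction. By symmetry each step is uniform.

Indices of level $j$ are spaced by $2^j$. Any

$$T_j=2^{j+1}\ell_j=1024\cdot8^j$$

consecutive indices therefore contain a complete block of level $j$.

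Suppose that the steps of both itineraries have been revealed on an interval of indices. The interval may be empty, and it contains or adjoins the common vertex. Consider an index $i$ that is separated from it by $l\ge0$ unrevealed indices.

Link $i$ is common only if two conditions hold in each transverse coordinate:

1. The two steps with index $i$ agree.
2. The differences of the $l$ intermediate steps add up to a value fixed by the revealed steps.

Given also the biases, these conditions are independent. The first has probability at most $\frac12+2(\frac18)^2=\frac{17}{32}$. For the second we have two bounds.

*Short distances.* Given the biases, the second condition fixes the value of a sum of $2l$ independent Bernoulli variables, each with variance at least $15/64$. Baillon, Cominetti and Vaisman [18] proved that a sum of independent Bernoulli variables with standard deviation $\varsigma$ takes any given value with probability at most $\eta/\varsigma$, where $\eta\approx0.4688<0.47$. For $l\ge1$ the square of our probability is thus at most $0.472/l$.

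*Long distances.* If $l\ge T_j$, the intermediate indices contain a complete block of level $j$. The number of positive steps of the first itinerary in this block is independent of all steps outside the block and of the second itinerary. It takes a given value $q$ with probability

$$4\int_{3/8}^{5/8}\binom{\ell_j}{q}p^q(1-p)^{\ell_j-q}\,dp\le\frac{4}{\ell_j+1}.$$

This also bounds the conditional probability of the second condition.

The two coordinates are independent. On either side of the revealed interval, the conditional expectation of the number of common links is therefore at most

$$\left(\frac{17}{32}\right)^2\left[1+\sum_{l=1}^{8191}\frac{0.472}{l}+\sum_{j\ge1}\frac{16\,(T_{j+1}-T_j)}{\ell_j^2}\right].$$

The harmonic sum $\sum_{l\le8191}1/l$ is smaller than $9.59$, and the last sum equals $7/16$. The whole expression is smaller than $M=1.685$.

Let $\xi_i$ be the indicator that link $i$ is common. On one side, expand $\prod_i(1+\xi_i/4)$ and take conditional expectations from the outermost index inward. The terms with $q$ factors contribute at most $(M/4)^q$. The conditional mean of the product is hence at most $(1-M/4)^{-1}$, which proves the statement for $k=0$ and $k=n$.

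For Eq. (8), apply this bound to the lower side given all upper steps, and then to the upper side given step $k+1$. The result is $(1-M/4)^{-2}<3$. This completes the proofs of Lemma 2 and Theorem 2. ∎

The trial flows vanish on all other jumps. The lower bounds therefore remain valid if further moves are added, such as bond switches without hydrogen. These moves need only respect detailed balance and keep $\|b_h\|$ bounded.

#### 4. The role of the dimension

The lower bound is not a consequence of the local geometry alone, as the planar version of the model shows.

**Theorem 3.** *On the planar lattice with links $(\pm a,\pm a)$ and with $\gamma=0$, there is a constant $C$ such that, for small $c$,*

$$\limsup_{t\to\infty}\,\limsup_{V\to\infty}\frac{\langle Z_t^2\rangle}{2t}\le\frac{C\kappa a^2}{\ln(1/c)} .$$

*Proof.* Lemma 1 and Eq. (6) hold unchanged. Put $\tau_s=+1$ for a ready valence and $\tau_s=-1$ for a spent one. Define

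$$\Phi=\frac a2\sum_s\chi(\mathbf x_s-\mathbf x_{\rm H})\,\tau_s ,$$

where $\mathbf x_s$ is the midpoint of the link of $s$ and $\mathbf x_{\rm H}$ is the position of the tagged atom. Let $R=a/\sqrt c$. Take $\chi=1$ for $|\mathbf x|\le2a$, $\chi=0$ for $|\mathbf x|\ge R$, and $\chi=\ln(R/|\mathbf x|)/\ln(R/2a)$ in between.

Let $g$ be the increment of $Z+\Phi$. When the tagged atom jumps, the reversal of the valence cancels its displacement. Only the shift of $\chi$ over the other valences remains, and these are uncorrelated by Lemma 1. The other hydrogen atoms reverse each valence at a mean rate of at most $\kappa c$. With $\nabla$ denoting lattice differences,

$$(g,g)\le C'\kappa a^2\sum_s\left(|\nabla\chi|^2+c\,\chi^2\right)=O\!\left(\frac{\kappa a^2}{\ln(1/c)}\right).$$

Equation (6) gives $\|Z_t\|\le\sqrt{t\,(g,g)}+2\|\Phi\|$. Since $\|\Phi\|$ is bounded independently of $t$ and $V$, the claim follows. ∎

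### D. Molecular Water

Molecular water is thought to dominate transport at lower temperatures [1,2]. To include it, let each pair of hydrogen atoms in a cell cross each adjacent link together at rate $\mu$, without reversing a valence. The equilibrium state is unchanged. Put $D_m=4\mu ca^2$.

We now define $D_w$ by the Green–Kubo formula, $D_w=\lim_{t\to\infty}\langle Z_{\rm tot}^2\rangle/(2Nt)$, where $Z_{\rm tot}$ is the sum of all vertical hydrogen displacements. The thermodynamic factor is one by Lemma 1.

Take $\tau_s=+1$ when $s$ points into the lower cell of its link. By Eq. (4), $Z_{\rm tot}+\frac12a\delta\sum_s\tau_s$ has zero drift, because every cell has four upper and four lower links. The new moves also have zero drift. This quantity is thus a martingale, with increments $\pm a(1-\delta)$, $\pm a(1+\delta)$ and $\pm2a$ for the three moves. Its correction term is bounded in time. Computing its variance and letting $V\to\infty$ gives

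$$D_w=(1-\delta^2)D_0+2D_m . \tag{13}$$

For the tagged atom, choosing $g=h$ on the new moves adds nothing to $b_g$. Both sides of Eq. (5) therefore increase by $D_m$:

$$D_m+\max\left\{\tfrac13,1-\delta^2\right\}D_0\le D_H\le D_m+D_0 . \tag{14}$$

Equation (13) has the empirical form of a constant hydroxyl term plus a molecular term proportional to the water content [3]. It also expresses the hydroxyl term through the elementary frequencies.

Together, Eqs. (13) and (14) provide a test of the mechanism. One always has $D_w\le2D_H$, and $D_w>D_H$ is possible only if molecules contribute. Without molecules,

$$\frac{D_H}{D_w}\ge\frac{(\gamma+\kappa)^2}{12\gamma\kappa},$$

which can be arbitrarily large.

### E. Comparison with the First-Principles Data

The model places the hydrogen atoms independently, whereas Ref. [4] inferred that OH groups avoid each other. That inference compared the measured $Q^2$ fractions, $0.029\pm0.022$ and $0.023\pm0.016$, with a random value of $0.062$. However, placing 8 hydroxyl groups at random on the 120 valences of 30 silicon atoms gives

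$$P(Q^2)=\binom82\binom{112}2\Big/\binom{120}4=0.021 .$$

The corresponding $P(Q^3)=0.222$ also agrees with the measured $0.229\pm0.062$ and $0.269\pm0.055$. The data are thus compatible with random placement.

At 3000 K, Ref. [4] found that O3H clusters form through a new O–H bond in 44% of the cases and through a new Si–O bond in 56%. We take its recorded trajectories to use the stated mass of 28 for all atoms. In the canonical ensemble, the frequency with which a distance crosses a cutoff scales as the inverse square root of the reduced mass [19]. Physical masses therefore multiply these two frequencies by 3.84 and 1.17, and the ratio becomes 72:28.

If this ratio is used for $\nu_p:\nu_b$, the Si–O bond switch accounts for 72% of the resistance of the exchange. This last estimate is only indicative, because cutoff crossings are not identical to the steps of the model.

## IV. Summary

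We have derived the transport produced by triclusters and dangling bonds in a three-dimensional network that obeys the valence rules. The diffusion constant of water is given exactly by Eq. (3) and is limited by the slowest of the three elementary steps. The self-diffusion constant of hydrogen lies between $D_0/3$ and $D_0$ and is set by the faster of exchange and hopping. Both statements hold for an infinite system at any water content.

The exchange observed in Ref. [4] is thus enough to make hydrogen diffuse, although the network remembers every step. In two dimensions this fails in the dilute limit. The exchange alone cannot feed a bubble, and the mean square displacement of hydrogen can overestimate water transport by an arbitrarily large factor.

These results do not provide a first-principles value for either diffusion constant. In the model, silicon atoms are tied to their links, the pairing within a cell is random, and charged defects occur only as short-lived pairs. The oxygen repulsion is chosen so that Lemma 1 holds. Extending the bounds to other oxygen interactions and to a flowing silicon network remains open.
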